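# Weakest preconditions and decidability for the separation logic of full ground store

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polzer and Goncharov constructed a BI-hyperdoctrine of assertions about full ground store, and left open whether it supports a modality connecting assertions with programs. We show that it does exactly when every sort of cell occurs in some heap. The modality validates the rules of separation logic and distinguishes all distinct computations. We then show that the first-order logic, with unrestricted quantifier alternation, magic wands and program modalities, reduces effectively to disjunctions of symbolic heaps. It is therefore decidable, though not in elementary time. We also prove that the algebra of assertions does not arise from an internal ordered partial commutative monoid.

## 1. Introduction

### Previous results

Kammar, Levy, Moss and Staton [8] defined a strong monad $T$ on a functor category $[\mathbf W,\mathbf{Set}]$. It models dynamically allocated cells that may contain references, and it identifies results that differ only by garbage.

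The main theorem of Polzer and Goncharov [12] gives an internally complete BI-algebra $\Theta$ in the same category, so that $\mathrm{Hom}(-,\Theta)$ is a BI-hyperdoctrine. Their logic cannot express Hoare triples. They pose the construction of a modality $[p]\varphi$ as an open problem [12, §8]. The obstacle is that $T$ and $\Theta$ use different categories of initializations and different hiding monads. They also suggest, without proof, that $\Theta$ cannot be obtained from a partial commutative monoid.

The closest other results are these.

- Calcagno, O'Hearn and Bornat [4] interpret quantifiers over extensions of the heap, obtaining garbage-insensitive assertions. Hur, Dreyer and Vafeiadis [7] validate the frame rule for low-level programs with a collector. Neither concerns $T$.
- Aagaard, Sterling and Birkedal [1] give denotational weakest preconditions for higher-order store. As they point out, allocation is globally observable in their model.
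- Li, Doenges and Azevedo de Amorim [9] give a general account of weakest preconditions as monad liftings. It includes a universal property for "baking in" the frame rule and a lifting for an abstract allocation monad.
- Van Rooij, Kammar, Lindley and Matache [14] show that $T$ is not finitary and construct a finitary submonad.
- In the standard finite-heap semantics, first-order separation logic is undecidable [5], even with one pointer field if the magic wand is allowed [3]. The quantifier-free fragment has a decision procedure modulo data theories [13].

To my knowledge, neither a modality for $T$ and $\Theta$ nor a decision procedure for the logic of $\Theta$ was known.

### New results

We keep $T$ and $\Theta$ unchanged. A *modality* assigns to each $p:X\to TY$ and each predicate $\varphi$ on $X\times Y$ a predicate $\Box_p\varphi$ on $X$, commuting with substitution in $X$. By Yoneda, this amounts to morphisms $TY\times\Theta^Y\to\Theta$. A modality is *sound* if, whenever $\Box_p\varphi$ holds of a total heap, the result of running $p$ on that heap satisfies $\varphi$.

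**Theorem A.** *For arbitrary sorts and range functors, a sound modality satisfying the return rule $\varphi(v)\le\Box_{\mathsf{ret}\,v}\varphi$ exists if and only if*

$$\text{every sort occurs in some total heap.}\tag{I}$$

*Under (I) there is a modality $[p]\varphi$ with the following properties.*

1. *It is monotone, preserves nonempty set-indexed meets, and satisfies*

$$\begin{aligned}
[\mathsf{ret}\ v]\varphi&=\varphi(v),\\
[p](y.\,[q]\varphi)&\le[\mathsf{let}\ y=p\ \mathsf{in}\ q]\varphi &&\text{(sequencing)},\\
\psi*[p]\varphi&\le[p](\psi*\varphi)&&\text{(frame)},\\
\ell\hookrightarrow v&\le[\,!\ell\,](y.\ y=v\wedge\ell\hookrightarrow v),\\
\ell\hookrightarrow v&\le[\ell:=v'](\ell\hookrightarrow v'),\\
\top&\le[\mathsf{new}\ \vec v\,](\vec\ell.\ \ell_1\hookrightarrow v_1(\vec\ell)*\dots*\ell_n\hookrightarrow v_n(\vec\ell)).
\end{aligned}$$

2. *On a total heap, $[p]\varphi$ holds exactly when the result of $p$ satisfies $\varphi$.*
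3. *Every sound modality with the frame rule satisfies $\Box_p\varphi\le[p]\varphi$.*
4. *If $p\ne q$, then $[p\gamma]\varphi\ne[q\gamma]\varphi$ for some substitution $\gamma$ and some $\varphi$.*

*If some sort stores Booleans, no sound monotone modality with the return and frame rules satisfies the converse of sequencing.*

Here $\mathsf{new}$ is simultaneous, possibly cyclic, allocation. Hoare triples are entailments $\psi\le[p]\varphi$. Quantifying over frames is a standard technique [2], and item 3 is a maximality property of the kind studied in [9]. What has to be established here is compatibility with both kinds of hiding.

The next theorem is the main result. Its syntax is specified in §4.

**Theorem B.** *Fix finitely many sorts with first-order content types satisfying (I), and a structure $\mathfrak D$ of data values. Every first-order formula, with arbitrary nesting of $\wedge,\vee,\Rightarrow,*,{-\!*},\exists,\forall$ and $[p]$, is effectively equivalent to a finite disjunction of symbolic heaps. One can compute a sentence that is true in $\mathfrak D$ exactly when the formula is valid.*

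Thus validity, entailment and Hoare triples are decidable for the first-order fragment of [12]. They remain decidable with Presburger arithmetic as data.

**Theorem C.** *Validity is not elementary recursive, already for one sort, without data and without $*$, $-\!*$ or $[p]$.*

**Theorem D.** *If some range functor is nonempty, $\Theta$ is not isomorphic, even as an internal poset, to the $\Omega$-valued or the $2$-valued up-sets of any internal preorder in $[\mathbf W,\mathbf{Set}]$.*

Theorem A covers all of $T$ and all higher-order predicates. Theorem B does not cover quantification over predicates or functions. As in [12], its programs have no recursion.

## 2. The model in concrete terms

This section unfolds the definitions in [8] and [12, §§4, 6].

### States

A *world* is a finite set of sorted locations, also called cells. The morphisms of $\mathbf W$ are the sort-preserving injections. Each sort $S$ has a range functor $R_S:\mathbf W\to\mathbf{Set}$. We write $fx$ for the action of an injection $f$ on an element $x$ of any functor.

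A *heaplet* $\eta$ on $w$ is a partial function sending cells of sort $S$ to elements of $R_Sw$. A *heap* is a total heaplet. The heaplet $f\eta$ has domain $f(\operatorname{dom}\eta)$ and sends $f\ell$ to $f(\eta(\ell))$. We write $\le$ for inclusion of heaplets and $\cdot$ for disjoint union.

An *$X$-state* is a triple $\sigma=(w,x,\eta)$ with $x\in Xw$. It *owns* the cells of $\operatorname{dom}\eta$, and is *total* if $\eta$ is a heap.

An *embedding* $f:(w,x,\eta)\to(w',x',\eta')$ is an injection with $x'=fx$ and $f\eta\le\eta'$. It is an *extension* if moreover $\eta'|_{fw}=f\eta$. Extensions are the partial initializations of [12]. Every embedding out of a total state is an extension.

Injections $f:w\to w_1$ and $g:w\to w_2$ can be *amalgamated*: gluing $w_1$ and $w_2$ along $w$ gives $g':w_1\to w_3$ and $f':w_2\to w_3$ with $g'f=f'g$. Suppose $f:\sigma\to\sigma_1$ is an extension and $g:\sigma\to\sigma_2$ is an embedding. Equip $w_3$ with

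$$f'\eta_2\cdot g'(\eta_1|_{w_1\setminus fw}).$$

Then $f'$ is an extension and $g'$ is an embedding. If $g$ is an extension, so is $g'$. If $\sigma_1,\sigma_2$ are total, so is the amalgam.

**Lemma 1.** *Under (I), every state embeds in a total state. With finitely many sorts, at most a constant number $c$ of new cells is needed.*

*Proof.* For each sort $S$ occurring in the state, adjoin a disjoint copy of a fixed heap containing a cell of sort $S$. Fill every unowned cell of sort $S$ with the content of that cell. ∎

### Predicates

An element of $\Theta w$ is a set of pairs $(r:w\to w',\eta)$ that is invariant under partial initializations and upward closed in $\eta$. Hence morphisms $X\to\Theta$ correspond to *predicates*: sets of $X$-states closed forwards along embeddings and backwards along extensions. Explicitly, $(r,\eta)\in\varphi_w(x)$ iff $(w',rx,\eta)\models\varphi$.

Meets and joins are intersections and unions. When the world and the environment are understood, we write $\eta\models\varphi$. For $\sigma=(w,x,\eta)$, the other connectives are as follows.

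- $\sigma\models\varphi*\psi$ iff $\eta=\eta_1\cdot\eta_2$ with $\eta_1\models\varphi$ and $\eta_2\models\psi$. The unit of $*$ is $\top$.
- $\sigma\models\varphi\Rightarrow\psi$ iff, for all extensions $(u,x',\theta)$ of $\sigma$ and all $\delta$ disjoint from $\theta$, $\theta\cdot\delta\models\varphi$ implies $\theta\cdot\delta\models\psi$.
- $\sigma\models\varphi\mathbin{-\!*}\psi$ iff, for all such $\theta$ and $\delta$, $\delta\models\varphi$ implies $\theta\cdot\delta\models\psi$.
- $\sigma\models\exists y.\varphi$ iff $(u,(x',a),\theta)\models\varphi$ for some extension $(u,x',\theta)$ of $\sigma$ and some $a\in Yu$. For $\forall$, replace both occurrences of "some" by "every".
- $\sigma\models v=v'$ iff $fv=fv'$ for some injection $f$.
- $\sigma\models\ell\hookrightarrow v$ iff $\ell$ is owned and $f(\eta(\ell))=fv$ for some $f$.

In [12], the two implications range over all states equivalent to $\sigma$. This gives the same predicates, since a counterexample can be pushed to a common extension.

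### Computations

By the adjunctions defining $T$, a morphism $p:X\to TY$ is a natural transformation $X\times H\to P(Y\times H)$ over total initializations. Here $H$ is the heap functor and $P$ the hiding monad.

Thus $p$ assigns to each total state $(w,x,h)$ an equivalence class of triples $(r:w\to w',y,h')$, its *outcomes*. An extension $e:(w',y,h')\to(w'',ey,h'')$ of total states *extends* this triple to $(er,ey,h'')$, and such steps generate the equivalence. An outcome *satisfies* $\varphi$ if $(w',(rx,y),h')\models\varphi$. This does not depend on the representative.

We use four facts.

**(O1)** Any two outcomes have a common extension, by amalgamation.

**(O2)** Let $f:(w,x,h)\to(w_1,fx,fh\cdot g)$ be an extension of total states. Let $(r,y,h')$ be an outcome at the first state, and amalgamate so that $r'f=f'r$. Then $(r',f'y,f'h'\cdot r'g)$ is an outcome at the second. This is naturality of $p$.

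**(O3)** In the same situation, if $(r_1,y_1,h_1)$ is an outcome at the second state, then $(r_1f,y_1,h_1)$ is an outcome at the first. Indeed, this holds for the outcome in (O2), and precomposition with $f$ respects the equivalence.

**(O4)** The computation $\mathsf{ret}\ v$ has outcome $(\mathrm{id},v(x),h)$. If $(r,y,h')$ is an outcome of $p$ and $(r',z,h'')$ is an outcome of $q$ at $(w',(rx,y),h')$, then $(r'r,z,h'')$ is an outcome of $\mathsf{let}\ y=p\ \mathsf{in}\ q$. Reading returns $h(\ell)$, writing updates $h$ at $\ell$, and $\mathsf{new}$ adjoins and returns fresh initialized cells.

## 3. Proof of Theorem A

### Necessity of (I)

Suppose the sort $S$ occurs in no heap. Then there is no total $\mathsf{Ref}_S$-state, so $\mathsf{ret\ true}$ and $\mathsf{ret\ false}$ are equal as morphisms $\mathsf{Ref}_S\to T2$.

Let $\Box$ satisfy the return rule, and consider the predicate $\psi=\Box_{\mathsf{ret\ false}}(y.\,y=\mathsf{true})$ on $1$. Its weakening to $\mathsf{Ref}_S$ equals $\Box_{\mathsf{ret\ true}}(y.\,y=\mathsf{true})=\top$. Hence $(\{\ell:S\},\star,\emptyset)\models\psi$. This state extends the total state $(\emptyset,\star,\emptyset)$, which therefore also satisfies $\psi$. So $\Box$ is unsound.

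### Construction

Assume (I), and fix $p$ and $\varphi$. A *split* is a tuple $(w,x,\eta,F)$ such that $\eta\cdot F$ is a heap. An outcome $(r,y,h')$ of $p$ at $(w,x,\eta\cdot F)$ *preserves the frame* if $h'=\eta'\cdot rF$ for some $\eta'$. It is *good* if in addition $(w',(rx,y),\eta')\models\varphi$. The split is *good* if some outcome is good.

A *completion* of $\sigma=(w,x,\eta)$ is a split of the form $(w_1,fx,f\eta,F)$. Completions exist by Lemma 1. Define

$$\sigma\models[p]\varphi\iff\text{every completion of }\sigma\text{ is good}.$$

**Lemma 2.**

(a) *If an outcome preserves the frame, then the split is good iff that outcome is good.*

(b) *If $(w,x,\eta,\delta\cdot F)$ is good, so is $(w,x,\eta\cdot\delta,F)$.*

(c) *A split $(w,x,\eta,F)$ is good whenever some split $(w_1,fx,f\eta\cdot g_1,fF\cdot g_2)$ is good.*

*Proof.* (a) Extending an outcome with heap $\eta'\cdot rF$ along $e$ gives a heap $(e\eta'\cdot g)\cdot erF$, where $g$ lives outside the image of $e$. The frame is still preserved, and $e\eta'\cdot g$ is an extension of $\eta'$. So one outcome is good iff the other is. Now use (O1).

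(b) Move $r\delta$ into $\eta'$ and use upward closure of $\varphi$.

(c) A good outcome $(r_1,y,h')$ for the larger split has

$$h'=\eta'\cdot r_1(fF\cdot g_2)=(\eta'\cdot r_1g_2)\cdot r_1fF.$$

By (O3) and upward closure, $(r_1f,y,h')$ is a good outcome for the smaller split. ∎

**Lemma 3.** *$[p]\varphi$ is a predicate, and its formation commutes with substitution.*

*Proof.* Let $e:\sigma\to\sigma'=(w',ex,e\eta\cdot g)$ be an embedding.

Suppose $\sigma\models[p]\varphi$. A completion $(w_1,fex,fe\eta\cdot fg,F)$ of $\sigma'$ gives the completion $(w_1,fex,fe\eta,fg\cdot F)$ of $\sigma$. The latter is good, so the former is good by (b).

Now suppose that $e$ is an extension and $\sigma'\models[p]\varphi$. Take a completion $(w_1,fx,f\eta,F)$ of $\sigma$. Amalgamate $e$ with the embedding $f:\sigma\to(w_1,fx,f\eta\cdot F)$, and apply Lemma 1. This gives injections $f',e'$ into a world $w_3$, with $f'e=e'f$, and a heap

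$$e'f\eta\cdot f'g\cdot e'F\cdot G.$$

The split $(w_3,e'fx,e'f\eta\cdot f'g,e'F\cdot G)$ is a completion of $\sigma'$, hence good. By (c), the chosen completion of $\sigma$ is good.

Finally, the outcomes of $p\gamma$ at $(w,x,h)$ are those of $p$ at $(w,\gamma x,h)$. This gives compatibility with substitution. ∎

### Item 1

Monotonicity is immediate. For a nonempty meet, suppose a split is good for every $\varphi_i$. Then some outcome preserves the frame, and by (a) that outcome is good for all the $\varphi_i$ at once.

The outcome of $\mathsf{ret}\ v$ in (O4) preserves the frame. By (a), a completion $(w_1,fx,f\eta,F)$ is good iff $(w_1,fx,f\eta)\models\varphi(v)$. That state extends $\sigma$, and completions exist, so the return equation follows.

For sequencing, take a completion with frame $F$ and a good outcome $(r,y,\eta'\cdot rF)$ of $p$, so that $\eta'\models[q]\varphi$. The frame $rF$ completes $\eta'$. Hence $q$ has a good outcome $(r',z,\eta''\cdot r'rF)$. By (O4), $(r'r,z,\eta''\cdot r'rF)$ is a good outcome of the composite.

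For the frame rule, let $\eta=\delta\cdot\eta_0$ with $\delta\models\psi$ and $\eta_0\models[p]\varphi$. Given a completion $(w_1,fx,f\eta,F)$, complete $\eta_0$ by $f\delta\cdot F$. There is an outcome with heap $\eta'\cdot rf\delta\cdot rF$ and $\eta'\models\varphi$. Since $rf\delta\models\psi$, it is good for $\psi*\varphi$.

For the last three laws, use the outcomes in (O4). Reading changes nothing, writing changes only the owned cell $\ell$, and allocation only adds cells. In each case the frame is preserved and its complement satisfies the postcondition.

### Item 2

Let $(w,x,h)$ be total. If it satisfies $[p]\varphi$, the empty frame shows that its outcomes satisfy $\varphi$. Conversely, suppose the outcome $(r,y,h')$ satisfies $\varphi$. For any completion $(w_1,fx,fh,F)$, (O2) gives the good outcome $(r',f'y,f'h'\cdot r'F)$.

### Item 3

Suppose $\sigma\models\Box_p\varphi$, and let $(w_1,fx,f\eta,F)$ be a completion of $\sigma$. By Yoneda, elements at $w_1$ are terms in the context $\mathbf W(w_1,-)$. Let $\gamma:\mathbf W(w_1,-)\to X$ classify $fx$. Let $\chi$ be the separating conjunction of the predicates $\ell\hookrightarrow F(\ell)$ for $\ell\in\operatorname{dom}F$.

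The total state $(w_1,\mathrm{id},f\eta\cdot F)$ satisfies $\chi*\Box_{p\gamma}(\varphi\gamma)$. By the frame rule and soundness, an outcome $(r,y,h')$ has $h'=\theta\cdot\eta'$ with $\theta\models\chi$ and $\eta'\models\varphi$.

Amalgamating the witnesses for the points-to assertions gives $e$ with $erF\le e\theta$. By Lemma 1 we may also assume $eh'\le h''$ for a heap $h''$. The outcome $(er,ey,h'')$ preserves the frame, and the complement of the frame contains $e\eta'$. So it is good.

### Item 4

Choose a total state $(w,x,h)$ at which $p$ and $q$ have different classes of outcomes. Let $\gamma:\mathbf W(w,-)\to X$ classify $x$. Outcomes at this state are total $(\mathbf W(w,-)\times Y)$-states.

Fix an outcome $o$ of $p$. Let $\varphi$ consist of the states having an extension into which $o$ embeds. By amalgamation, $\varphi$ is a predicate, and it contains $o$.

Suppose an outcome $o'$ of $q$ satisfied $\varphi$. By Lemma 1, $o$ and $o'$ would embed in one total state. Both embeddings would be extensions, making $o$ and $o'$ equivalent, a contradiction. By item 2, $(w,\mathrm{id},h)$ satisfies $[p\gamma]\varphi$ but not $[q\gamma]\varphi$.

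### Sequencing cannot be an equality

Let $\mathit{flip}$ negate the Boolean stored at $\ell$. In $T$ we have $\mathit{flip};\mathit{flip}=\mathsf{ret}\ \star$. The return rule, the converse of sequencing and monotonicity would give

$$\top\le\Box_{\mathit{flip};\mathit{flip}}\top\le\Box_{\mathit{flip}}\Box_{\mathit{flip}}\top\le\Box_{\mathit{flip}}\top.$$

The frame rule would then give $\ell\hookrightarrow\mathsf{true}\le\Box_{\mathit{flip}}(\ell\hookrightarrow\mathsf{true})$, which is unsound. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 Syntax

Let $\mathfrak D$ be a nonempty structure in a finite first-order language. The *first-order types* are

$$A::=0\mid1\mid D\mid\mathsf{Ref}_S\mid A\times A\mid A+A.$$

The type $D$ denotes the constant functor on the carrier of $\mathfrak D$. Omitting $D$ gives the first-order types of [12]. There are finitely many sorts, each $R_S$ is given by a first-order type, and (I) holds.

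Programs are those of the fine-grain call-by-value language of [12].

- Values are variables, $\star$, pairs, injections and $\lambda$-abstractions.
- Computations are built from $\mathsf{ret}$, $\mathsf{let}$, application, case analysis of values of sum, product or empty type, and primitives.
- The primitives are reading, writing and $\mathsf{new}$. We also allow reference equality and the functions and relations of $\mathfrak D$.

The construct $\mathsf{letref}$ of [12] is $\mathsf{new}$ followed by $\mathsf{let}$.

The atomic formulas are $\top$, $\bot$, $v=v'$, $\ell\hookrightarrow v$, and formulas of $\mathfrak D$ in data variables, read classically. *First-order formulas* are generated from these by $\wedge,\vee,\Rightarrow,*,{-\!*},\exists,\forall$ and $[p](y.\varphi)$. All their variables, including $y$, have first-order types. The program $p$ may use higher types internally.

A *symbolic heap* is a formula

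$$\exists\vec z.\ \Pi\wedge(\ell_1\hookrightarrow v_1*\dots*\ell_n\hookrightarrow v_n),$$

where $\Pi$ is a conjunction of equalities, disequalities of references and formulas of $\mathfrak D$.

A value $v$ of first-order type is a finite tree containing a set $\operatorname{loc}(v)$ of locations. Injections act on it injectively, by renaming. We therefore treat extensions as inclusions of worlds. Environments are denoted by $s$.

The proof shows that every formula depends on boundedly many cells. The difficulty is that a quantified value, or a heaplet supplied to an implication, can point arbitrarily deep into the existing heap. Lemma 8 removes this difficulty by redirecting such pointers into a garbage copy.

### 4.2 Programs

**Lemma 4.** *From a program with first-order context and result type, one can compute a program with the same denotation that uses only first-order types.*

*Proof.* Let $\equiv$ be the congruence generated by the monad laws, the $\beta$-laws, and the laws commuting $\mathsf{let}$ with a case analysis in its first argument. It preserves denotations and is recursively enumerable. So it suffices to show that an $\equiv$-equivalent first-order program exists. We use Tait's method.

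Define *reducible* terms in first-order contexts by induction on types.

- All values of first-order type are reducible. At other product and sum types, the reducible values are the pairs and injections of reducible values.
- A function $v$ is reducible if $v\,v'$ is reducible for every reducible $v'$ in every larger first-order context.
- The reducible computations of a given type form the least $\equiv$-closed family that contains $\mathsf{ret}\ v$ for reducible $v$ and is closed under two constructions. These are $\mathsf{let}\ z=\mathit{op}\ \mathsf{in}\ t$ for a primitive $\mathit{op}$, and case analysis of a value of first-order type.

Both constructions bind only first-order variables, and reducibility is preserved by weakening.

Suppose $t$ is reducible and $q[v/z]$ is reducible for every reducible $v$ in every larger context. Then $\mathsf{let}\ z=t\ \mathsf{in}\ q$ is reducible. This follows by induction on the reducibility of $t$, using the unit, associativity and commuting laws.

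Induction on typing now shows that substituting reducible values for the variables of any term gives a reducible term. The $\mathsf{let}$ case was just treated. Abstraction and case analysis at higher types use $\beta$. The other cases follow from the definition.

Apply this to the identity substitution. By induction on reducibility, a reducible computation of first-order type is equivalent to a first-order program. ∎

From now on, all programs are first-order. By (O4), running $p$ on a total state $(u,s,h)$ in the evident way gives an outcome. We write it as $(u_1,a,h_1)$, with $u_1\supseteq u$. If $p$ contains $m$ primitives, the run reads or writes a set $K$ of at most $m$ cells of $u$.

Let $f$ be a sort-preserving partial injection from $u$ to $u'$, and let $E\subseteq u$. We say that $f$ *matches* $(u,s,\theta)$ with $(u',s',\theta')$ *on* $E$ if:

- $f$ is defined on $\operatorname{loc}(s)$, on $E$, and on $\operatorname{loc}(\theta(\ell))$ for owned $\ell\in E$;
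- $fs=s'$;
- for each $\ell\in E$, either both $\ell$ and $f\ell$ are unowned, or both are owned and $\theta'(f\ell)=f(\theta(\ell))$.

**Lemma 5.** *Suppose $f$ matches the total states $(u,s,h)$ and $(u',s',h')$ on $E\supseteq K$. Then $f$ extends, by a bijection between the cells allocated in the two runs, to a map $f_1$ matching $(u_1,(s,a),h_1)$ with $(u_1',(s',a'),h_1')$ on $E\cup(u_1\setminus u)$.*

*Proof.* Induct on the steps of the run. The invariant is that the current environments and heaps are matched on $E$ and the cells allocated so far. All reads and writes concern those cells, so they preserve the invariant. Allocation extends the map. Both runs take the same branches, because the map is injective and does not change tags or data. ∎

### 4.3 Every formula depends on boundedly many cells

Fix a formula. Choose $k\ge2$ bounding the number of locations in any cell content and in any environment of a subformula.

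For $\sigma=(w,s,\eta)$, define the *levels* $L_i$ as follows. Put $L_0=\operatorname{loc}(s)$. Let $L_{i+1}$ consist of the locations that occur in contents of owned cells of $L_i$ and lie in no earlier level. Put

$$B_n(\sigma)=L_0\cup\dots\cup L_{n-1},\qquad\text{so that}\quad|B_n(\sigma)|<k^{n+1}.$$

A predicate $\varphi$ has *weight at most $n$* if, whenever $\eta\models\varphi$, some $\delta\le\eta$ with at most $n$ cells satisfies $\varphi$.

**Lemma 6.** *Let $\varphi$ have weight at most $n$, and let $f$ match $\sigma$ with $\sigma'$ on a set containing $B_n(\sigma)$. Then $\sigma\models\varphi$ iff $\sigma'\models\varphi$.*

*Proof.* Suppose $\sigma\models\varphi$, and take $\delta$ as in the definition of weight. Let $w_0$ be the set of cells reachable from $s$ through $\delta$. The state $(w,s,\delta)$ extends $\sigma_0=(w_0,s,\delta|_{w_0})$, so $\sigma_0\models\varphi$.

A shortest path to an owned cell of $\sigma_0$ consists of at most $n$ cells, since they are all owned. So all owned cells of $\sigma_0$ lie in $B_n(\sigma)$. Every other cell of $\sigma_0$ occurs in $s$ or in the content of an owned cell. Hence $f$ embeds $\sigma_0$ in $\sigma'$, and $\sigma'\models\varphi$.

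For the converse, induction on $i\le n$ shows that $f$ maps $L_i(\sigma)$ onto $L_i(\sigma')$. So $f^{-1}$ matches $\sigma'$ with $\sigma$ on $B_n(\sigma')$, and the same argument applies. ∎

Let $\varphi,\psi$ have weight at most $n$. For each formula $\chi$ in the following table, call a state $\tau=(u,s,\theta)$ *critical* if it satisfies the stated condition.

| $\chi$ | Condition on $\tau$ |
|---|---|
| $\exists y.\varphi$ | $(u,(s,a),\theta)\models\varphi$ for some $a$ |
| $\forall y.\varphi$ | $(u,(s,a),\theta)\not\models\varphi$ for some $a$ |
| $\varphi\Rightarrow\psi$ | $\theta\cdot\delta\models\varphi$ and $\theta\cdot\delta\not\models\psi$ for some $\delta$ |
| $\varphi\mathbin{-\!*}\psi$ | $\delta\models\varphi$ and $\theta\cdot\delta\not\models\psi$ for some $\delta$ |
| $[p](y.\varphi)$ | some split $(u,s,\theta,F)$ is not good |

In the first row, $\sigma\models\chi$ iff $\sigma$ has a critical extension. In the other four rows, $\sigma\not\models\chi$ iff $\sigma$ has a critical extension. For the last row this uses Lemma 3.

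Put $N=k^{n+1}+m$, where $m$ is the number of primitives of $p$ in the last row and $m=0$ otherwise.

**Lemma 7.** *For every critical $\tau=(u,s,\theta)$ there are sets $E\subseteq V\subseteq u$, with $|E|<N$ and $|V|\le(k+1)N$, such that:*

1. *$V$ contains the locations in $s$ and in the contents of $\theta|_E$;*
2. *if $f$ is defined on $V$ and matches $\tau$ with $\tau'=(u',s',\theta')$ on $E$, then $\tau'$ becomes critical after adjoining at most $c$ unowned cells.*

*Proof.* In each case we specify $E$. The set $V$ consists of $E$, the locations in $s$, and the locations stored at cells of $E$ by whichever of $\theta,\delta,F$ are present. In the quantifier cases we also include $\operatorname{loc}(a)$. Thus $|V|\le(k+1)|E|+k$, and item 1 holds.

*Quantifiers.* Take $E=B_n(u,(s,a),\theta)$. By Lemma 6, $fa$ witnesses that $\tau'$ is critical.

*Implications.* Take $E=B_n(u,s,\theta\cdot\delta)$, which contains $B_n(u,s,\delta)$. Put $\delta'=f(\delta|_E)$. Matching preserves unowned cells, so $\delta'$ is disjoint from $\theta'$. On $E$, the map $f$ matches $\delta$ with $\delta'$ and $\theta\cdot\delta$ with $\theta'\cdot\delta'$. By Lemma 6, $\delta'$ witnesses that $\tau'$ is critical.

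*The modality.* Let the run on $(u,s,\theta\cdot F)$ touch $K$ and end in $(u_1,a,h_1)$. Let $\theta_1$ be the restriction of $h_1$ to the complement of $\operatorname{dom}F$.

Since injections act injectively on values, an outcome preserves the frame whenever one of its extensions does. By (O1) and Lemma 2(a), the split is therefore good iff

$$F\le h_1\quad\text{and}\quad(u_1,(s,a),\theta_1)\models\varphi.\tag{G}$$

Take $E=K\cup\bigl(u\cap B_n(u_1,(s,a),\theta_1)\bigr)$.

The heaplet $f(F|_E)$ is disjoint from $\theta'$. By Lemma 1, after adjoining at most $c$ cells we can enlarge it to $F'$ such that $\theta'\cdot F'$ is a heap. Then $f$ matches the two heaps on $E$. Moreover, $\ell\in E$ lies in $\operatorname{dom}F$ iff $f\ell\in\operatorname{dom}F'$. Let $f_1$ be given by Lemma 5.

If $F\not\le h_1$, some $\ell\in K\cap\operatorname{dom}F$ has $h_1(\ell)\ne F(\ell)$. Applying $f_1$ gives $h_1'(f\ell)\ne F'(f\ell)$.

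Otherwise $\varphi$ fails at $(u_1,(s,a),\theta_1)$. The map $f_1$ matches this state with its primed counterpart on $E\cup(u_1\setminus u)$, which contains its set $B_n$. By Lemma 6, $\varphi$ fails at the counterpart too.

In either case, (G) fails for the primed split. ∎

For $\sigma=(w,s,\eta)$, write $\sigma_N=(w,s,\eta|_{B_N(\sigma)})$.

**Lemma 8.** *Let $\tau=(u,s,\theta)$ extend $\sigma_N$, and let $E\subseteq u$ have fewer than $N$ elements. Then some injection defined on all of $u$ matches $\tau$, on $E$, with an extension of $\sigma$.*

*Proof.* The levels $L_0,\dots,L_{N-1}$ of $\sigma$ are disjoint, so some $L_j$ with $j<N$ misses $E$. Put $C=L_0\cup\dots\cup L_j$. Let $f$ fix $C$ and send $u\setminus C$ injectively to fresh cells outside $w$. Define

$$\tau'=\bigl(w\cup fu,\ s,\ \eta\cdot f(\theta|_{u\setminus C})\bigr).$$

This is an extension of $\sigma$. Also $fs=s$, because $L_0\subseteq C$.

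For $\ell\in E\setminus C$, the matching condition holds by construction. Let $\ell\in E\cap C$. Since $\tau$ extends $\sigma_N$ and $C\subseteq B_N(\sigma)$, the heaplets $\theta$ and $\eta$ agree at $\ell$, including on whether it is owned. The level of $\ell$ is less than $j$. So every location in its content lies in $C$ and is fixed by $f$. The matching condition holds here too. ∎

**Proposition 9.** *Every first-order formula has a computable finite bound on its weight.*

*Proof.* Atoms have weight at most $1$. For $\wedge$, $\vee$ and $*$, the sum of the two bounds suffices.

Suppose $(w,s,\eta)\models\exists y.\varphi$, with witness $(u,(s,a),\theta)$. Choose $\delta\le\theta$ with at most $n$ cells satisfying $\varphi$. Then $(u,s,\delta)$ extends $(w,s,\delta|_w)$, and $\delta|_w\le\eta$. So $\exists y.\varphi$ has weight at most $n$.

Let $\chi$ be in one of the last four rows of the table. If $\sigma_N\not\models\chi$, then $\sigma_N$ has a critical extension $\tau$. Choose $E$ by Lemma 7 and apply Lemma 8. By Lemma 7, $\sigma$ has a critical extension, so $\sigma\not\models\chi$. Hence $\sigma\models\chi$ implies $\sigma_N\models\chi$, and $\chi$ has weight at most $k^{N+1}$. ∎

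### 4.4 The algorithm

**Lemma 10.** *If $\sigma=(w,s,\eta)$ has a critical extension, it has one with at most $(k+1)N+c$ new cells.*

*Proof.* Take $E,V$ for a critical extension $\tau=(u,s,\theta)$. The state $(w\cup V,s,\theta|_{w\cup E})$ extends $\sigma$, and the identity on $V$ matches $\tau$ with it on $E$. Apply Lemma 7. ∎

A *skeleton* is a state with terms of $\mathfrak D$ in place of data values. Over a given world, each first-order type has finitely many *shapes*, that is, values with their data entries left unspecified. The same holds for heaplets.

**Lemma 11.** *From a formula $\varphi$ and a skeleton $\kappa(\vec d)$, one can compute a formula $\varphi^\kappa(\vec d)$ of $\mathfrak D$ such that, for all values of $\vec d$,*

$$\kappa(\vec d)\models\varphi\iff\mathfrak D\models\varphi^\kappa(\vec d).$$

*Proof.* Induct on $\varphi$. Formulas of $\mathfrak D$ are handled by substitution. The other atoms are handled by comparing shapes and equating data entries. The connectives $\wedge,\vee,*$ give finite Boolean combinations, since a heaplet has finitely many splittings.

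For a formula in the table, we express the existence of a critical extension and negate the result in the last four rows. Enumerate, up to renaming, the finitely many shapes of extensions allowed by Lemma 10. For each, enumerate the shapes of $a$, $\delta$ or $F$. Put fresh variables in all new data positions. Express criticality using the induction hypothesis, quantify the fresh variables existentially, and take the disjunction.

In the last row, criticality is the failure of (G). To express it, execute $p$ on the skeleton, branching at each test of a relation of $\mathfrak D$. This gives finitely many cases, each with a quantifier-free guard and a final skeleton. In each case, $F\le h_1$ is a comparison of values, and the second half of (G) is covered by the induction hypothesis. ∎

*Validity.* Every state $(w,s,\eta)$ receives an embedding from $(\operatorname{loc}(s),s,\emptyset)$. So $\varphi$ is valid iff it holds at all states of the latter form. Up to renaming, these are the instances of finitely many skeletons $\kappa$. The required sentence is $\bigwedge_\kappa\forall\vec d.\,\varphi^\kappa(\vec d)$.

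*Normal form.* Let $\varphi(\vec x)$ have weight at most $n$. Consider the skeletons $\kappa=(w_\kappa,s_\kappa,\eta_\kappa)$ such that:

- the data positions contain distinct variables $\vec d$;
- at most $n$ cells are owned;
- every cell is owned, occurs in $s_\kappa$, or occurs in a content.

There are finitely many up to renaming. Treat the cells of $w_\kappa$ as variables $\vec\ell$, and put

$$\xi_\kappa=\exists\vec\ell\,\vec d.\ \ \vec x=s_\kappa\ \wedge\ \mathrm{distinct}(\vec\ell)\ \wedge\ \varphi^\kappa(\vec d)\ \wedge\mathop{\ast}_{\ell\in\operatorname{dom}\eta_\kappa}\ell\hookrightarrow\eta_\kappa(\ell).$$

Here $\mathrm{distinct}$ asserts that the variables of each sort are pairwise different.

A state $\sigma$ satisfies $\xi_\kappa$ iff some instance of $\kappa$ satisfying $\varphi$ embeds in an extension of $\sigma$. This implies $\sigma\models\varphi$. Conversely, if $\sigma\models\varphi$, the state $\sigma_0$ in the proof of Lemma 6 is such an instance for some $\kappa$. Hence $\varphi=\bigvee_\kappa\xi_\kappa$. This proves Theorem B. ∎

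## 5. Proof of Theorem C

Let $\Delta_0=\{0,1\}$ and $\Delta_{i+1}=\mathcal P(\Delta_i)$. Consider classical sentences whose variables $x^i$ range over $\Delta_i$, with atoms $x^0=0$, $x^0=1$ and $x^i\in y^{i+1}$. We use Meyer's theorem that their truth is not decidable in elementary time [11]; see Mairson [10].

Take one sort, with content type $1+\mathsf{Ref}+\mathsf{Ref}\times\mathsf{Ref}$. Write its values as $\mathsf{nil}$, $\mathsf{leaf}(x)$ and $\mathsf{node}(x,y)$.

We first interpret classical logic over a generic heap. This is a Fraïssé construction, as in the study of existentially closed structures [15]. The resulting bound is analogous to that for pairing functions [6].

**A generic heap.** Build a chain of finite heaps $h_0\subseteq h_1\subseteq\cdots$ such that every total extension of any $h_i$ embeds, over $h_i$, in some $h_j$. There are countably many such requirements, and each is met by one amalgamation. Let $\mathfrak H$ be the union.

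Call a formula *classical* if it is built from points-to atoms using $\wedge$, $\exists$ over references, and $\neg\varphi:=(\varphi\Rightarrow\bot)$. For a classical $\varphi$ and an environment $s$ in the world $w_i$ of $h_i$, we claim that

$$(w_i,s,h_i)\models\varphi\iff\varphi(s)\text{ is true in }\mathfrak H\text{ in the ordinary sense}.$$

Induct on $\varphi$. Atoms and conjunction are immediate. Negation behaves classically at a total state, because all embeddings out of it are extensions. A witness for $\exists$ in $\mathfrak H$ lies in some $h_j$ extending $h_i$. Conversely, a witnessing extension can be made total by Lemma 1 and then embedded over $h_i$ in some $h_j$. This proves the claim.

Every state for the empty context extends the empty state. So a classical sentence is valid iff it is true in $\mathfrak H$. In the rest of this section, $\vee,\to,\forall$ are the classical abbreviations.

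**Coding large sets.** Put $N_0=4$ and $N_{i+1}=2^{N_i-1}$. By induction, $N_i\ge|\Delta_i|+2$. We define formulas $M_i(x,y)$ such that every set of at most $N_i$ cells of $\mathfrak H$ equals $\{x:M_i(x,y)\}$ for some cell $y$.

By construction of $\mathfrak H$, every nonempty set of at most $2^d$ cells is the set of leaf labels of a finite tree in $\mathfrak H$ of depth at most $d$. The empty set will always be coded by a $\mathsf{nil}$ cell.

Let $M_0(x,y)$ say that a cell containing $\mathsf{leaf}(x)$ is reachable from $y$ through at most two nodes. Let $M_{i+1}(x,y)$ be

$$\begin{aligned}\exists Z.\ M_i(y,Z)\wedge\forall z.\Bigl(M_i(z,Z)\to{}&\ z\hookrightarrow\mathsf{leaf}(x)\ \vee\\&\ \exists z_1z_2.\,\bigl(z\hookrightarrow\mathsf{node}(z_1,z_2)\wedge(M_i(z_1,Z)\vee M_i(z_2,Z))\bigr)\Bigr).\end{aligned}$$

Suppose $y$ is the root of a tree of depth at most $N_i-1$. If $x$ labels a leaf, the branch to that leaf has at most $N_i$ cells, and we let $Z$ code it. Conversely, given any witness $Z$, start at $y$ and repeatedly move to a child belonging to $Z$. This must end at a leaf labelled $x$. So $M_{i+1}$ has the required property. The size of $M_i$ is $2^{O(i)}$.

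**The reduction.** Given a sentence with types at most $t$, put $M=M_t$. Define $\operatorname{val}_0(x)$ to be $0$ if $x$ contains $\mathsf{nil}$, and $1$ otherwise. Define

$$\operatorname{val}_{i+1}(y)=\{\operatorname{val}_i(x):M(x,y)\}.$$

By induction and the coding property, $\operatorname{val}_i$ maps the cells onto $\Delta_i$ for $i\le t$.

Equality of $\operatorname{val}_i$ is defined by a formula $Q_i$. The formula $Q_0$ says that both cells or neither contain $\mathsf{nil}$. The formula $Q_{i+1}$ says that each $M$-member of either cell is $Q_i$-related to an $M$-member of the other. Then $\operatorname{val}_i(x)\in\operatorname{val}_{i+1}(y)$ is defined by $\exists x'.\,M(x',y)\wedge Q_i(x,x')$. All these formulas have size $2^{O(t)}$.

Replace the atoms of the given sentence by their definitions, and let all variables range over cells. This translation preserves truth and takes elementary time. Theorem C follows. ∎

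## 6. Proof of Theorem D

Let $M$ be an internal preorder. For $\Omega$-valued up-sets, let $U(X)$ be the poset of subfunctors of $X\times M$ that are upward closed in $M$. For $2$-valued up-sets, keep only the *saturated* ones, which contain $(x,m)$ whenever they contain some $(fx,fm)$. Existential quantification in $U$ is the image, followed in the second case by saturation.

Suppose $U\cong\mathrm{Hom}(-,\Theta)$ naturally as posets. The isomorphism preserves $\top$, $\bot$ and substitution. It therefore preserves $\exists$, the left adjoint of weakening. We identify corresponding predicates.

Since $\top\ne\bot$, there is some $m\in Mw$. Put $X=\mathbf W(w,-)$, and let $\chi\in U(X)$ be the least element containing $(\mathrm{id},m)$. It is $\{(t,m'):tm\le m'\}$, saturated in the second case. Consequently, for $r:w\to w'$, the substitution instance $\chi^r$ of $\chi$ on $\mathbf W(w',-)$ is the least element containing $(\mathrm{id},rm)$.

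Choose $S$ with $R_S$ nonempty. Define a $\Theta$-predicate $\psi$ on $X\times\mathsf{Ref}_S$ by

$$(u,(t,\ell),\eta)\models\psi\iff\ell\in\operatorname{dom}\eta\ \text{ and }\ \ell\notin\operatorname{im}t.$$

Every state has an extension with a fresh owned cell of sort $S$, so $\exists\ell.\psi=\top$.

Read in $U$, this gives $r:w\to w'$ and $\ell\in w'$ with $((r,\ell),rm)\in\psi$. By minimality, $\chi^r\le\psi^{(r,\ell)}$. Here $\psi^{(r,\ell)}$ is the substitution instance along the morphism $\mathbf W(w',-)\to X\times\mathsf{Ref}_S$ classifying $(r,\ell)$.

Now return to $\Theta$. Since $\chi\ne\bot$, some state $(u,t,\eta)$ satisfies $\chi$. Amalgamate $t$ and $r$ to obtain $r':u\to u'$ and $t':w'\to u'$ with $r't=t'r$. The state $(u',t',r'\eta)$ satisfies $\chi^r$, hence $\psi^{(r,\ell)}$. Therefore $t'\ell\in\operatorname{im}r'$ and $t'\ell\notin\operatorname{im}(t'r)$. But in the amalgam, $\operatorname{im}t'\cap\operatorname{im}r'=\operatorname{im}(t'r)$. This is a contradiction. ∎
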